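\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\eR}{\overline{\R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Np}{N^{1,p}}
\newcommand{\Dp}{D^p}
\newcommand{\Cp}{C_p}
\newcommand{\ga}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\setm}{\setminus}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of existence and uniqueness for obstacle problems
on nonopen sets in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract}.
We give a short proof of the theorem of A.~Bj\"orn and J.~Bj\"orn on existence
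and uniqueness for the double obstacle problem on measurable subsets of metric
spaces. The upper gradients of the admissible functions are shown to form a
closed convex subset of $L^p$, and its element of least norm gives both
existence and uniqueness. Weak compactness and Mazur's lemma are replaced by a
pointwise upper limit. The same tools shorten the proof that, in $\R^n$, the
problem only depends on the fine interior of the set.}

\bigskip
\noindent{\small\emph{Key words and phrases}:
Dirichlet problem, fine topology, metric space, Newtonian space, obstacle
problem, $p$-harmonic, Poincar\'e inequality, upper gradient.}

\medskip
\noindent{\small Mathematics Subject Classification (2020):
Primary: 31E05; Secondary: 31C40, 31C45, 46E36, 49J40.}

\section{Introduction}

Upper gradients make it possible to pose variational problems on a metric
measure space $X$, and thus also on any measurable set $E\subset X$. The
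Dirichlet problem in metric spaces was studied by Cheeger~\cite{Ch} and
Shanmugalingam~\cite{Sh-harm}. On open sets, one obstacle was added by
Kinnunen--Martio~\cite{KM} and two by Farnana~\cite{Fa}. These works assume a
doubling measure and a Poincar\'e inequality.

Bj\"orn--Bj\"orn~\cite{BB} treated nonopen sets $E$ in far more general spaces.
Their problem is to minimize
\begin{equation}\label{eq-energy}
   \int_E g_{u,E}^p\,d\mu, \qquad 1<p<\infty,
\end{equation}
over the class $\K_{\psi_1,\psi_2,f}(E)$ of functions which have boundary
values $f$ and lie quasieverywhere between $\psi_1$ and $\psi_2$, see
Definition~\ref{def-obst}. Two spaces are involved, since the gradient
$g_{u,E}$ only sees curves in $E$, whereas boundary values and capacity refer
to $X$. The purpose of this note is to give a simpler proof of their main
theorem.

\begin{thm}\label{thm-main}
Let $1<p<\infty$, let $E\subset X$ be measurable, and let $f\in\Dp(E)$ and
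$\psi_1,\psi_2:E\to\eR$ be such that $\K_{\psi_1,\psi_2,f}(E)\ne\varnothing$.
\begin{enumerate}
\item[\rm(a)] If $f,\psi_1,\psi_2\in L^p(E)$, then the
$\K_{\psi_1,\psi_2,f}(E)$-obstacle problem has a solution.
\item[\rm(b)] If there is a constant $C_E$ such that
\begin{equation}\label{eq-PI}
   \int_X|w|^p\,d\mu\le C_E\int_X g_{w,X}^p\,d\mu
   \quad\text{for all }w\in\Np_0(E),
\end{equation}
then it has a solution, which is unique up to sets of capacity zero in $X$.
\end{enumerate}
\end{thm}

The $(p,p)$-Poincar\'e inequality for $\Np_0$ in \cite{BB} is the requirement
that \eqref{eq-PI} holds whenever $E$ is bounded and $\Cp(X\setm E)>0$. Hence
Theorem~\ref{thm-main} contains Theorems~1.1 and~4.2 in \cite{BB}.

The proof in \cite{BB} extracts weak limits of a minimizing sequence and of its
gradients, and applies Mazur's lemma to each in turn. It then selects a good
representative of the limit, first in $E$ and then in $X$, and uses
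quasieverywhere convergence of the convex combinations to recover the
constraints. Weak compactness and Mazur's lemma also underlie the later
existence proofs in Hansevi~\cite{Ha}, Arnlind--Bj\"orn--Bj\"orn~\cite{ABB} and
Castillo--Takala~\cite{CT}.

We minimize over the gradients instead. Let $\G$ be the set of all $p$-weak
upper gradients in $L^p(E)$ of all admissible functions. If $g_j\in\G$ converge
fast, then the corresponding functions $u_j$ need not converge, but they have a
\emph{common} $p$-weak upper gradient. This is inherited by finite maxima, and
so the Poincar\'e inequality bounds $\sup_j|u_j-f|$ in $L^p$, rather than just
each $u_j-f$. We can therefore use $\limsup_j u_j$, which satisfies the
pointwise constraints automatically. It follows that $\G$ is closed, and the
solutions are the admissible functions having the least element of $\G$ as a
gradient. Besides two elementary lemmas, proved in Section~\ref{sect-lemmas},
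this only requires the basic properties of modulus and capacity and the
nearest point property of $L^p$.

Several ingredients are borrowed. Taking an element of least norm is the usual
way of producing the minimal gradient of \emph{one} function, see
Shanmugalingam~\cite{Sh-harm}. The summation in Lemma~\ref{lem-limsup} is due to
Fuglede~\cite{Fu}. Upper limits are used in \cite[Proposition~A.1]{BB}, following
Bj\"orn--Bj\"orn--Parviainen~\cite{BBP}, to choose a representative of a limit
already known to exist. Lemma~\ref{lem-zero} adapts the stopping argument from
\cite[Proposition~3.10]{BB}, so that it also does the work of
\cite[Lemma~2.4]{BB} and of the locality of minimal gradients. Truncation at a
constant level, as a means of proving uniqueness, is taken from \cite{BB} and
goes back to Cheeger~\cite[Section~7]{Ch}. What we add is the direct proof that
$\G$ is closed and the reduction of the whole theorem to these two lemmas.

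Theorem~\ref{thm-main} is proved in Section~\ref{sect-obst}. As a complement,
we show in Section~\ref{sect-compare} that Lemma~\ref{lem-zero} also leads
quickly to Theorem~1.2 in \cite{BB}, which reads as follows. Functions on
different sets are here identified by extending them by $f$.

\begin{thm}\label{thm-fine}
Let $1<p<\infty$ and let $E_0$ be the fine interior of a bounded measurable set
$E\subset\R^n$. If $f\in\Dp(E)$ and $\K_{\psi_1,\psi_2,f}(E)\ne\varnothing$,
then the $\K_{\psi_1,\psi_2,f}(E)$- and $\K_{\psi_1,\psi_2,f}(E_0)$-obstacle
problems have the same solutions $u$, and $g_{u,E_0}=g_{u,E}$ a.e.\ in $E_0$.
In particular, the two energies agree if $E\setm E_0$ has measure zero.

Suppose in addition that $f\in\Dp(\Om)$, where $\Om\supset E$ is open, and
extend $\psi_j$ by $f$ to a function $\psi_j'$ on $\Om$, $j=1,2$. Then the
$\K_{\psi_1',\psi_2',f}(\Om)$-obstacle problem has these same solutions, and
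$g_{u,E}=|\nabla u|$ a.e.\ in $E_0$.
\end{thm}

For this result we quote the same two facts from fine potential theory as
\cite{BB}, but $p$-path almost open sets are not needed. A version for metric
spaces was obtained by Bj\"orn--Bj\"orn--Latvala~\cite{BBL}.

\section{Notation and preliminaries}
\label{sect-prelim}

From now on, $1<p<\infty$ and $X$ is a metric space with a measure $\mu$,
defined on the completed Borel $\sigma$-algebra, which is positive and finite
on balls. We write $\eR=[-\infty,\infty]$. The facts about modulus, upper
gradients and capacity recalled here can be found in Chapters~1 and~2 of
Bj\"orn--Bj\"orn~\cite{BBbook}.

Curves $\ga:[0,l]\to X$ are nonconstant, rectifiable and parameterized by arc
length. A curve family is \emph{exceptional} if some $0\le\rho\in L^p(X)$ has
infinite integral along each of its curves. A property holds for
\emph{$p$-almost every curve} if the curves violating it form an exceptional
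family. Countable unions of exceptional families are exceptional, and so is the
family of all curves with a subcurve in a given exceptional family. If
$0\le\rho\in L^p(X)$, then $\int_\ga\rho\,ds$ is defined and finite for
$p$-almost every $\ga$, and changing $\rho$ on a null set only affects an
exceptional family. For curves in a measurable set $Y$, it does not matter
whether $\rho$ is taken from $L^p(Y)$ or $L^p(X)$.

The following notion comes from Heinonen--Koskela~\cite{HK} and
Koskela--MacManus~\cite{KoMc}.

\begin{deff}
Let $Y\subset X$ be measurable and $u:Y\to\eR$. A function $0\le g\in L^p(Y)$ is
a \emph{$p$-weak upper gradient} of $u$ in $Y$, written $g\in G_Y(u)$, if for
$p$-almost every curve $\ga:[0,l]\to Y$, $u$ is finite at the endpoints and
\begin{equation}\label{eq-ug}
   |u(\ga(0))-u(\ga(l))|\le\int_\ga g\,ds.
\end{equation}
The space $\Dp(Y)$ consists of the measurable $u$ with $G_Y(u)\ne\varnothing$.
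\end{deff}

Requiring a genuine upper gradient in $L^p(Y)$, as in \cite{BB}, gives the same
space, see \cite{KoMc}. For $u\in\Dp(Y)$, the a.e.\ smallest member of $G_Y(u)$
is denoted by $g_{u,Y}$.

For $p$-almost every curve, \eqref{eq-ug} holds on all subcurves, and so
$u\circ\ga$ is real-valued and continuous. In particular, setting $u=0$ where it
is infinite does not change $G_Y(u)$. For real-valued $u$ and $v$, it is
immediate from \eqref{eq-ug} that $|a|g+|b|h\in G_Y(au+bv)$ if $g\in G_Y(u)$,
$h\in G_Y(v)$ and $a,b\in\R$, and that
\begin{equation}\label{eq-lattice}
   G_Y(u)\cap G_Y(v)\subset G_Y(\max\{u,v\})\cap G_Y(\min\{u,v\}).
\end{equation}

The Newtonian space of Shanmugalingam~\cite{Sh-rev} is
$\Np(Y)=\Dp(Y)\cap L^p(Y)$, with
$\|u\|_{\Np(Y)}^p=\int_Y(|u|^p+g_{u,Y}^p)\,d\mu$. We let $\Np_0(E)$ be the space
of all $w\in\Np(X)$ which vanish outside $E$, and identify such a function with
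its restriction to $E$.

The \emph{capacity} $\Cp(A)$ is the infimum of $\|u\|_{\Np(X)}^p$ over all
$u\in\Np(X)$ with $u=1$ on $A$, and \emph{quasieverywhere} (q.e.) means outside
a set of capacity zero. The capacity is countably subadditive. Sets of capacity
zero have measure zero and are avoided by $p$-almost every curve, so that
changes on them do not affect the sets $G_Y(u)$. Every $u\in\Np(X)$ is finite
q.e., and $u=0$ q.e.\ if $\|u\|_{\Np(X)}=0$.

Finally, the uniform convexity of $L^p$ (Clarkson~\cite{Cl}) gives the
\emph{nearest point property}: a nonempty closed convex subset of $L^p$ has
exactly one element of least norm.

\section{Two lemmas on $p$-weak upper gradients}
\label{sect-lemmas}

The first lemma passes from a subset to a larger space. We write $g\chi_A$ for
the function which equals $g$ in $A$ and vanishes elsewhere.

\begin{lem}\label{lem-zero}
Let $A\subset Y\subset X$ be measurable and let $z\in\Dp(Y)$ vanish in
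$Y\setm A$. If $w:Y\to\R$ satisfies $|w|\le|z|$ and $g\in G_A(w)$, then
$g\chi_A\in G_Y(w)$.
\end{lem}

\begin{proof}
For $p$-almost every curve $\ga:[0,l]\to Y$, the function $z\circ\ga$ is
continuous and \eqref{eq-ug} holds for $w$ and $g$ on all subcurves lying in
$A$. If $z\circ\ga$ has no zero, then $\ga$ itself lies in $A$ and we are done.
Otherwise, let $a\le b$ be its first and last zeros. For $0<t<a$, the curve
$\ga|_{[0,t]}$ lies in $A$, and hence
\[
   |w(\ga(0))|\le|z(\ga(t))|+\int_{\ga|_{[0,a]}}g\chi_A\,ds.
\]
Letting $t\to a$ shows that $|w(\ga(0))|\le\int_{\ga|_{[0,a]}}g\chi_A\,ds$. This
is also true if $a=0$, since then $w(\ga(0))=0$. By symmetry,
$|w(\ga(l))|\le\int_{\ga|_{[b,l]}}g\chi_A\,ds$. Adding the two estimates
completes the proof.
\end{proof}

In the second lemma, the functions are not assumed to converge in any sense.

\begin{lem}\label{lem-limsup}
Let $u_j:Y\to\R$ be measurable and $g_j\in G_Y(u_j)$, $j=1,2,\ldots$\,. Assume
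that $\sum_j\|g_j-g\|_{L^p(Y)}<\infty$ for some $g\ge0$. If
$u=\limsup_{j}u_j$ is finite a.e., then $g\in G_Y(u)$.
\end{lem}

\begin{proof}
The function
\[
   \rho=g+\sum_{j=1}^\infty|g_j-g|+\infty\chi_{\{|u|=\infty\}}
\]
belongs to $L^p(Y)$. Thus, for $p$-almost every curve $\ga$ in $Y$, we have
$\int_\ga\rho\,ds<\infty$ and \eqref{eq-ug} holds for all $u_j$ and $g_j$ on all
subcurves. The first property shows that
$\int_\ga g_j\,ds\to\int_\ga g\,ds<\infty$ and that $u$ is finite at some point
of $\ga$. By the second, $u_j(x)\le u_j(y)+\int_\ga g_j\,ds$ for all $x$ and $y$
on $\ga$. Taking upper limits gives
\[
   u(x)\le u(y)+\int_\ga g\,ds\quad\text{for all $x$ and $y$ on $\ga$}.
\]
Hence $u$ is finite on all of $\ga$ and satisfies \eqref{eq-ug}.
\end{proof}

\section{The obstacle problem}
\label{sect-obst}

\begin{deff}\label{def-obst}
For measurable $E\subset X$, $f\in\Dp(E)$ and $\psi_1,\psi_2:E\to\eR$, let
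\[
   \K_{\psi_1,\psi_2,f}(E)=\{u\in\Dp(E):u-f\in\Np_0(E)\text{ and }
   \psi_1\le u\le\psi_2\text{ q.e.\ in }E\}.
\]
A \emph{solution} of the $\K_{\psi_1,\psi_2,f}(E)$-obstacle problem is a member
of this class which minimizes \eqref{eq-energy}.
\end{deff}

\emph{In the rest of this section, $\K:=\K_{\psi_1,\psi_2,f}(E)$ is nonempty and
the hypothesis in {\rm(a)} or {\rm(b)} of Theorem~\ref{thm-main} holds.}

\medskip

We may take $f$ to be real-valued. Indeed, if $Z=\{|f|=\infty\}$ is nonempty,
the boundary condition is read as $u=f+w$ q.e.\ with a real-valued
$w\in\Np_0(E)$. Then $\psi_1\le f\le\psi_2$ q.e.\ in $Z$, and $p$-almost every
curve in $E$ avoids $Z$. Replacing $(f,\psi_1,\psi_2)$ by $(0,-\infty,\infty)$
in $Z$ therefore changes neither the admissible $w$ nor the energy of $f+w$,
and in case~(a) the set $Z$ has measure zero. After this, each $u\in\K$ agrees
q.e.\ with a real-valued member of $\K$, which has the same gradients.

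\begin{prop}\label{prop-closed}
The set $\G=\bigcup_{u\in\K}G_E(u)$ is convex and closed in $L^p(E)$.
\end{prop}

\begin{proof}
Convex combinations of real-valued members of $\K$ belong to $\K$, and so $\G$
is convex. Let $g\ge0$ belong to the closure of $\G$. Choose real-valued
$u_j\in\K$ and $g_j\in G_E(u_j)$ with $\|g_j-g\|_{L^p(E)}\le2^{-j}$, and let
\[
   w_j=u_j-f\in\Np_0(E)\quad\text{and}\quad
   h=\Bigl(g_{f,E}+g+\sum_{j=1}^\infty|g_j-g|\Bigr)\chi_E\in L^p(X).
\]
Since $h\ge g_{f,E}+g_j$ in $E$, we have $h\in G_E(w_j)$. Lemma~\ref{lem-zero},
with $z=w=w_j$, then shows that $h\in G_X(w_j)$ for every $j$.

We claim that $W:=\sup_j|w_j|\in L^p(X)$. In case~(a),
$W\le|f|+|\psi_1|+|\psi_2|$ a.e.\ in $E$. In case~(b), let
$W_k=\max_{j\le k}|w_j|\in\Np_0(E)$. Then $h\in G_X(W_k)$ by \eqref{eq-lattice},
and monotone convergence and \eqref{eq-PI} give
\[
   \int_XW^p\,d\mu=\lim_{k\to\infty}\int_XW_k^p\,d\mu
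   \le C_E\int_Xh^p\,d\mu<\infty.
\]

Thus $w:=\limsup_jw_j$ belongs to $L^p(X)$, and it vanishes outside $E$.
Lemma~\ref{lem-limsup}, applied in $X$ with all gradients equal to $h$, yields
$w\in\Np_0(E)$. Applied in $E$, it shows that $g\in G_E(u)$, where
$u=f+w=\limsup_ju_j$. Outside a set of capacity zero, all $u_j$ lie between
$\psi_1$ and $\psi_2$, and hence so does $u$. Therefore $u\in\K$ and $g\in\G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
\emph{Existence.}
By Proposition~\ref{prop-closed}, $\G$ has a unique element $g$ of least norm.
As $g_{u,E}$ is the smallest member of $G_E(u)$, a function $u\in\K$ is a
solution if and only if $g\in G_E(u)$. There is such a function because
$g\in\G$.

\emph{Uniqueness.}
Assume \eqref{eq-PI} and let $u$ and $v$ be real-valued solutions. For
$c\in\Q$, let
\[
   m=\max\{\min\{u,v\},\min\{\max\{u,v\},c\}\}
\]
be the median of $u$, $v$ and $c$. Then $g\in G_E(m)$ by \eqref{eq-lattice}.
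Since $m$ lies between $u$ and $v$, it lies q.e.\ between the obstacles, and
\[
   |m-f|\le|u-f|+|v-f|\in\Np_0(E).
\]
Lemma~\ref{lem-zero}, with $A=E$ and $Y=X$, shows that $m-f\in\Np_0(E)$, and so
$m\in\K$.

Next, Lemma~\ref{lem-zero} with $Y=E$, $A=\{m\ne c\}$ and $z=w=m-c$ gives
$g\chi_{\{m\ne c\}}\in G_E(m)\subset\G$. As $g$ has least norm, $g=0$ a.e.\ in
$\{m=c\}$. This set contains every point at which $c$ lies between $u$ and $v$.
Letting $c$ run through $\Q$, we see that $g=0$ a.e.\ in $\{u\ne v\}$.

Finally, let $w=u-v\in\Np_0(E)$ and $A=\{w\ne0\}$. Then $2g\in G_A(w)$, and so
$2g\chi_A\in G_X(w)$ by Lemma~\ref{lem-zero} with $z=w$. Hence $g_{w,X}=0$ a.e.
By \eqref{eq-PI}, $\|w\|_{\Np(X)}=0$, that is, $u=v$ q.e.
\end{proof}

\begin{remark}
The assumption $p>1$ entered only through the nearest point property. Both
existence and uniqueness can fail for $p=1$, see Examples~5.3 and~5.4 in
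\cite{BB}.
\end{remark}

\section{Comparing obstacle problems}
\label{sect-compare}

This section is not needed for Theorem~\ref{thm-main}. We begin with two
consequences of Lemma~\ref{lem-zero} in general $X$, the first of which is well
known.

\begin{lem}\label{lem-local}
Let $A\subset Y\subset X$ be measurable and $u,v,z\in\Dp(Y)$ be real-valued.
\begin{enumerate}
\item[\rm(a)] $g_{u,Y}=g_{v,Y}$ a.e.\ in $\{u=v\}$.
\item[\rm(b)] If $z=0$ in $Y\setm A$, then $g_{u,Y}=g_{u,A}$ a.e.\ in
$\{z\ne0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Lemma~\ref{lem-zero}, applied to $u-v$ and the set $\{u\ne v\}$, we have
$g_{u-v,Y}=0$ a.e.\ in $\{u=v\}$. Now use that
$|g_{u,Y}-g_{v,Y}|\le g_{u-v,Y}$ a.e.

(b) Let $u_k=\max\{-k|z|,\min\{u,k|z|\}\}\in\Dp(Y)$, $k=1,2,\ldots$\,. Since
$|u_k|\le k|z|$, Lemma~\ref{lem-zero} gives $g_{u_k,Y}\le g_{u_k,A}$ a.e.\ in
$A$, and the reverse inequality is trivial. By (a), used in both $Y$ and $A$,
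we get $g_{u,Y}=g_{u,A}$ a.e.\ in $A\cap\{u=u_k\}$. These sets cover
$\{z\ne0\}$.
\end{proof}

If $u=v$ in $Y\setm A$, then using (a) in $\{u=v\}$, and (b) with $z=u-v$ in
$\{u\ne v\}$, we obtain
\begin{equation}\label{eq-diff}
   \int_Y(g_{u,Y}^p-g_{v,Y}^p)\,d\mu=\int_A(g_{u,A}^p-g_{v,A}^p)\,d\mu.
\end{equation}
Thus differences of energies are the same in $A$ and $Y$, whatever the shape
of~$A$.

\medskip

\emph{From now on, $X=\R^n$ with the Lebesgue measure.}

\medskip

We refer to Mal\'y--Ziemer~\cite[Chapter~2]{MZ} for the $p$-fine topology, and
use the following published results.
\begin{enumerate}
\item[(i)] Each $w\in\Np(\R^n)$ is finely continuous q.e., see
J.~Bj\"orn~\cite[Theorem~4.6]{JB} or Korte~\cite[Corollary~4.4]{Ko}.
\item[(ii)] If $U$ is finely open and $\varepsilon>0$, then $U\cup V$ is open
for some open $V$ with $\Cp(V)<\varepsilon$, see \cite[Theorem~2.144]{MZ}. (For
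$p>n$, $U$ is itself open.)
\item[(iii)] If $\Om$ is open and $u\in\Dp(\Om)$, then $u$ is finite q.e.\ and
$g_{u,\Om}=|\nabla u|$ a.e., see Proposition~4.14 and Appendix~A.1 in
\cite{BBbook}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm-fine}]
As in Section~\ref{sect-obst}, we may work with real-valued functions. By (ii),
there are open sets $V_j$ with $\Cp(V_j)<1/j$ such that $U_j=E_0\cup V_j$ is
open. Intersecting with a ball containing $E$, we may assume that they are
bounded. Since $\mu(U_j\setm E_0)\le\Cp(V_j)<1/j$, the set $E_0$ is measurable.
Choose $\varphi_j\in\Np(\R^n)$ with $0\le\varphi_j\le1$, $\varphi_j=1$ in $V_j$
and $\|\varphi_j\|_{\Np(\R^n)}^p<1/j$, and let
\[
   z_j=\min\{1-\varphi_j,\dist(\,\cdot\,,\R^n\setm U_j)\}\in\Dp(\R^n).
\]
Then $z_j=0$ outside $E_0$, while $z_j>0$ in $E_0\setm\{\varphi_j=1\}$ and
$\mu(\{\varphi_j=1\})<1/j$. By Lemma~\ref{lem-local}\,(b),
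$g_{u,Y}=g_{u,E_0}$ a.e.\ in $E_0$ whenever $Y\supset E_0$ is measurable and
$u\in\Dp(Y)$. Taking $Y=E$ and $Y=\Om$, and using (iii), proves all the claims
about gradients and the equality of the energies.

If $w\in\Np_0(E)$ is finely continuous and nonzero at $x$, then $x$ has a fine
neighbourhood contained in $\{w\ne0\}\subset E$, and so $x\in E_0$. By (i),
every $w\in\Np_0(E)$ thus vanishes q.e.\ outside $E_0$. As
$\K_{\psi_1,\psi_2,f}(E)\ne\varnothing$, it follows that
$\psi_1\le f\le\psi_2$ q.e.\ in $E\setm E_0$. In the problem on $\Om$, the
obstacles force $u=f$ q.e.\ in $\Om\setm E$. Hence, up to sets of capacity zero,
the admissible functions in each of the problems are exactly those $f+w$ for
which $w\in\Np_0(E_0)$ and $\psi_1\le f+w\le\psi_2$ q.e.\ in $E_0$. By
\eqref{eq-diff} with $A=E_0$, their energies on $E_0$, $E$ and $\Om$ differ by
constants independent of $w$. The minimizers are therefore the same.
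\end{proof}

\end{document}
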